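# Tight binary orthogonal arrays: a proof of the Mukerjee–Kageyama conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a two-level orthogonal array of strength $t\ge4$ with $n$ columns attains Rao's bound only if $n=t+1$ or $(t,n)\in\{(6,23),(7,24)\}$. This proves a 1994 conjecture of Mukerjee and Kageyama. Together with known results for larger alphabets, it completes the classification of tight orthogonal arrays of strength at least four.

## 1. Introduction

A two-level orthogonal array of strength $t$ is an $N\times n$ matrix with entries $\pm1$, where $n\ge t$, in which any $t$ columns contain every sign pattern equally often. Rao [9] proved that

$$N\ge\sum_{k=0}^e\binom nk\quad(t=2e),\qquad\qquad N\ge2\sum_{k=0}^e\binom{n-1}k\quad(t=2e+1),$$

with analogous bounds for $q$ levels. An array attaining the bound is called *tight*, or a tight design in the Hamming scheme. Tight two-level arrays of strength 2 or 3 are equivalent to Hadamard matrices.

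**Previous results.** For $q\ge3$ and $t\ge4$, the classification is due to Noda [8], Hong [6], and Gavrilyuk, Suda and Vidali [5]. Only the duals of the ternary Golay code and its extension occur.

For $q=2$, Noda settled $t=4,5$, and Mukerjee and Kageyama [7] settled $t=6,7$. The latter authors conjectured that $n=t+1$ whenever $t\ge8$, and verified this for $8\le t\le13$ and $n\le10^9$. Gavrilyuk and Suda [4, §1] report this as the state of the problem. Diophantine results on integer zeros of Krawtchouk polynomials, such as [11], apply only to a few small strengths.

We prove the conjecture in full. The new content of the following theorem is the case $t\ge8$.

**Theorem.** *Let $t\ge4$. A tight two-level orthogonal array of strength $t$ with $n$ columns exists if and only if $n=t+1$ or $(t,n)\in\{(6,23),(7,24)\}$.*

The examples are the half fractions (even-weight codes) and the duals of the binary Golay code and its extension. Combining the theorem with the results collected in [4, Results 1.1 and 1.2] gives the following.

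**Corollary.** *Over any alphabet, a tight orthogonal array of strength $t\ge4$ has parameters $(N,n,q,t)$ equal to one of*

$$(2^t,t+1,2,t),\quad(2^{11},23,2,6),\quad(2^{12},24,2,7),\quad(3^5,11,3,4),\quad(3^6,12,3,5).$$

**Method and credit.** Stufken and Tang [12] classify arrays with $t+2$ columns by inverting the Hadamard transform that links row counts to $J$-characteristics, and then using integrality. A similar integrality argument applies to the set of rows at a given distance from a fixed row. The resulting conditions (Lemma 1) are a form of Delsarte's integrality conditions [3]. The determinant condition goes back to Calderbank and Goethals [2].

The new work is in Sections 3–5. A 2-adic argument shows that a nontrivial array has exponentially many columns. We then construct an integer that lies strictly between 0 and 1 when $n$ is that large; for even $e$, a divisibility argument suffices. The general strategy is Runge's, and near-integer arguments were used for tight block designs by Bannai [1].

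**Reduction.** In a tight array of strength $2e+1$, take the rows beginning with $+1$ and delete the first column. The result is a tight array of strength $2e$. So from now on, $C$ is a tight array of strength $2e$ with $e\ge2$. Since $N\ge4^e$, we have $n\ge2e+1$. We must show that $n=2e+1$ or $(e,n)=(3,23)$.

**Arithmetic facts.** Put $D=\operatorname{lcm}(1,\dots,e)$. The only non-elementary input to the proof is the bound $\psi(x)<1.03883x$ for Chebyshev's function, valid for all $x>0$ [10, Theorem 12]. It gives

$$D<2^{3e/2}.\tag{1}$$

For a prime $p$, write $v_p$ for the $p$-adic valuation and $\ell=v_p(D)=\lfloor\log_pe\rfloor$. We use two standard facts.

* **(F1)** For integers $y\ge k\ge1$, we have $v_p\binom yk\le\max_{0\le j<k}v_p(y-j)$. Indeed, $k$ consecutive integers contain at most $\lfloor k/p^b\rfloor+1$ multiples of $p^b$.
* **(F2)** If $y\equiv y'\pmod{p^b}$, with $b>\ell$ and $k\le e$, then $\binom yk\equiv\binom{y'}k\pmod{p^{b-\ell}}$. This follows from Vandermonde's convolution and $\binom\Delta i=\frac\Delta i\binom{\Delta-1}{i-1}$, where $\Delta=y-y'$.

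## 2. The $J$-characteristics of a shell

For a set $S$ of columns and a row $u$, let $\chi_S(u)=\prod_{j\in S}u_j$. The *$J$-characteristics* of a collection $B$ of rows are the integers $J_S(B)=\sum_{u\in B}\chi_S(u)$. Strength $2e$ gives $J_S(C)=0$ for $1\le|S|\le2e$.

Hence the matrix $H=(\chi_S(u))_{u\in C,\,|S|\le e}$ satisfies $H^{\mathsf T}H=NI$. By tightness $H$ is square, so also $HH^{\mathsf T}=NI$.

Define the Krawtchouk polynomials by $\sum_kK_k(x)z^k=(1-z)^x(1+z)^{n-x}$. Then $K_k$ has degree $k$ and leading coefficient $(-2)^k/k!$. Also $\sum_{|S|=k}\chi_S(u)\chi_S(v)=K_k(d(u,v))$, where $d$ is Hamming distance. Thus, for any polynomial $F=\sum_{k\le e}f_kK_k$,

$$\big(F(d(u,v))\big)_{u,v\in C}=H\operatorname{diag}(f_{|S|})H^{\mathsf T}.\tag{2}$$

Put

$$L(x)=\sum_{k=0}^eK_k(x)=[z^e]\,(1-z)^{x-1}(1+z)^{n-x}.\tag{3}$$

By (2), $L(0)=N$, and $L$ vanishes at every distance between two different rows. Again by (2), no nonzero polynomial of degree at most $e$ vanishes at all the distances, including $x_0=0$. So there are exactly $e$ nonzero distances $x_1,\dots,x_e$, and

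$$L(x)=\frac{(-2)^e}{e!}\prod_{i=1}^e(x-x_i).\tag{4}$$

Replacing $z$ by $-z$ in the generating function in (3), and applying the operator $n-1-2z\,\partial_z$ to it, give respectively

$$L(n+1-x)=(-1)^eL(x),\tag{5}$$

$$(n-x)L(x+1)+(x-1)L(x-1)=(n-1-2e)L(x).\tag{6}$$

**Lemma 1.**

(a) *For $1\le i\le e$, the number $N/(x_iL'(x_i))$ is an integer.*

(b) *Let $p$ be an odd prime not dividing $N$, and let $b\ge1$. Every residue class modulo $p^b$ contains at most $\lfloor e/p^b\rfloor+1$ of $x_0,\dots,x_e$.*

*Proof.* Switch column signs so that some row is all $+1$. Let $C_i$ be the *shell* of rows at distance $x_i$ from that row. Let $\Lambda_i=\sum_{k\le e}f_{ik}K_k$ be the Lagrange polynomial with $\Lambda_i(x_j)=\delta_{ij}$ for $0\le j\le e$.

The indicator vector of $C_i$ is $H(f_{i,|S|})_S$. Multiplying by $H^{\mathsf T}$ gives

$$Nf_{i,|S|}=J_S(C_i)\in\mathbb Z\qquad(|S|\le e).$$

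Comparing leading coefficients gives $f_{ie}=1/(x_iL'(x_i))$ for $i\ge1$. This proves (a).

The integer matrices $(Nf_{ik})$ and $(K_k(x_j))$ have product $NI$. Hence

$$\det(K_k(x_j))=\pm2^{e(e+1)/2}\prod_{0\le i<j\le e}\frac{x_j-x_i}{j-i}$$

is an integer dividing $N^{e+1}$. For $p$ as in (b), it follows that

$$\sum_{i<j}v_p(x_j-x_i)=\sum_{i<j}v_p(j-i).$$

Each side counts pairs congruent modulo $p^b$, summed over $b\ge1$. Among $e+1$ integers, the number of such pairs is smallest exactly when the sizes of the residue classes differ by at most one. This holds for $0,\dots,e$ and every $b$. It must therefore hold for $x_0,\dots,x_e$ and every $b$, which proves (b). ∎

**Lemma 2.** *All the $x_i$ are even, and $n$ is odd.*

*Proof.* Choose $F=\sum_{k\le e}f_kK_k$ with $F(x_i)=(-1)^{x_i}$ for $0\le i\le e$. The left side of (2) has entries $\prod_ju_j\prod_jv_j$, so it has rank one. The right side has rank $\sum_{k:\,f_k\ne0}\binom nk$. Thus $F$ is constant, and $F(0)=1$ shows that every $x_i$ is even. By (5), $n+1-x_1$ is one of the $x_i$, so $n$ is odd. ∎

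From now on write

$$n=2h+1,\qquad s=h+1,\qquad E=e+1,$$

and **assume $h>e$**. We must show that $e=3$ and $s=12$.

## 3. A 2-adic lower bound

Put $\rho_j=\lceil E/2^j\rceil$ and $\tau_j=\rho_1+\dots+\rho_j$, with $\tau_0=0$. Let $j_0$ be the least $j\ge0$ with $\rho_j\in\{1,2,4\}$, and define $m(e)=e+\tau_{j_0}$. Since $\tau_j\ge E-E/2^j$, we have

$$m(e)\ge2e-3.\tag{7}$$

Directly from the definition,

$$m(5)=10,\quad m(7)=11,\quad m(9)=19,\quad m(11)=22,\quad m(13)=24.\tag{8}$$

**Lemma 3.** *The integer $h-e=s-E$ is divisible by $2^{m(e)}$, and in particular by $2^e$.*

*Proof.* Put $a_i=x_i/2$, and consider the multisets

$$\mathcal A=\{0,a_1,\dots,a_e\},\qquad\mathcal B=\{h,a_1-1,\dots,a_e-1\}.$$

Substituting $2x+1$ for $x$ in (6) and using (4) gives

$$\prod_{a\in\mathcal A}(x-a)-\prod_{b\in\mathcal B}(x-b)=\delta\prod_{i=1}^e\big(1+2(x-a_i)\big),\qquad\delta=\frac{h-e}{2^e}.\tag{9}$$

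At $x=0$ the left side is an integer and the product on the right is odd. So $\delta\in\mathbb Z$, that is, $h\equiv e\pmod{2^e}$.

Let $P_j$ be the statement that both $\mathcal A$ and $\mathcal B$ are congruent to $\{0,\dots,e\}$ modulo $2^j$, as multisets. The statement $P_0$ is trivial. We show that $P_j$ implies $v_2(\delta)\ge\tau_j$, and that it implies $P_{j+1}$ if $j<j_0$. This proves the lemma.

Assume $P_j$. Put $q=2^j$ and substitute $x=c+qy$ in (9), where $c\in\mathbb Z$. Divide each factor $c-a+qy$ on the left by the largest power of 2 that divides both its coefficients. The factor becomes

* $y+(c-a)/q$, if $a\equiv c\pmod q$;
* $(\text{odd})+(\text{even})\,y$, otherwise.

By $P_j$, the total exponent of 2 removed from each of the two products is

$$\sum_{i=1}^j\#\{0\le a\le e:\ a\equiv c\pmod{2^i}\}.$$

This is at most $\tau_j$, with equality for $c=0$. Hence $v_2(\delta)\ge\tau_j$. Now suppose $j<j_0$.

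*Step 1: $v_2(\delta)>\tau_j$.* Suppose instead that $v_2(\delta)=\tau_j$. Take $c=0$, write $\rho=\rho_j$, and divide (9) by $2^{\tau_j}$. In $\mathbb F_2[y]$ we get

$$y^\alpha(y+1)^{\rho-\alpha}+y^\beta(y+1)^{\rho-\beta}=1,$$

where $\alpha\ge1$ because $0\in\mathcal A$. The two summands are coprime, so $\beta=0$ and $\alpha=\rho$. Therefore $\rho$ is a power of 2. As $j<j_0$, we have $\rho\ge8$.

Modulo 4, a product of factors of the form $(\text{odd})+(\text{even})y$ has that same form. So the right side of the divided identity has degree at most one modulo 4, and its left side is congruent to

$$(y^\rho+2\sigma y^{\rho-1})(o+2\xi y)-\big((y+1)^\rho+2\sigma'(y+1)^{\rho-1}\big)(o'+2\xi'y).$$

Here $\sigma,\sigma',\xi,\xi'$ are integers and $o,o'$ are odd.

Now $(y+1)^\rho\equiv y^\rho+2y^{\rho/2}+1\pmod4$, and all coefficients of $(y+1)^{\rho-1}$ are odd. Hence the coefficients of $y^{\rho/2}$ and $y^{\rho/2-1}$ on the left are congruent to $2+2\sigma'$ and $2\sigma'$. They cannot both vanish modulo 4, a contradiction.

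*Step 2: $P_{j+1}$ holds.* By Step 1, for every $c$ the two divided products agree in $\mathbb F_2[y]$. Comparing their orders of vanishing at $y=0$ shows that $\mathcal A$ and $\mathcal B$ have the same number $\mu(c)$ of elements congruent to $c$ modulo $2q$.

As multisets, $\mathcal B\cup\{-1\}=(\mathcal A-1)\cup\{h\}$. Also $h\equiv e\pmod{2q}$, since $q\le e$ and so $2q\mid2^e$. Therefore

$$\mu(c)+\mathbf 1_{c\equiv-1}=\mu(c+1)+\mathbf 1_{c\equiv e},$$

with congruences taken modulo $2q$. The counting function of $\{0,\dots,e\}$ satisfies the same recurrence and has the same total $E$. So the two counting functions are equal. ∎

## 4. The case of even $e$

Let $e=2r$. By (3),

$$L(s)=[z^e](1-z^2)^h=(-1)^r\binom hr\ne0.$$

We claim that $\binom hr$ divides $D$. Fix a prime $p$; we must show $v_p\binom hr\le\ell$.

By (F1), this holds unless $p^{\ell+1}\mid h-j$ for some $0\le j<r$. That cannot happen for $p=2$, because $h-j\equiv e-j\pmod{2^e}$.

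Suppose it happens for an odd $p$. Then $n\equiv2j+1\pmod{p^{\ell+1}}$ and $2j+1\le e$. By (F2),

$$N\equiv\sum_{k=0}^e\binom{2j+1}k=2^{2j+1}\not\equiv0\pmod p.$$

Let $\mu_b$ be the number of $i\in\{1,\dots,e\}$ with $x_i\equiv s\pmod{p^b}$. Lemma 1(b) gives $\mu_b\le\lfloor e/p^b\rfloor+1$. The involution $x\mapsto2s-x$ permutes the zeros of $L$ without fixed points, so $\mu_b$ is even. Thus $\mu_b=0$ for $b>\ell$, and (4) gives

$$v_p\binom hr=\sum_{b=1}^\ell\big(\mu_b-\lfloor e/p^b\rfloor\big)\le\ell.$$

This proves the claim.

However, $h>2^e$ by Lemma 3. If $r=1$, then $\binom hr>4>D$. If $r\ge2$, then $\binom hr\ge\binom h2>2^{2e-1}>D$ by (1). Either way we have a contradiction, so $e$ is odd.

## 5. The case of odd $e$

Let $e=2r+1$ and $R=r+1$, so that $E=2R$. Define the polynomials

$$\mathcal N(X)=\sum_{k=0}^e\binom{2X-1}k=\sum_{j=0}^r\binom{2X}{e-2j},\qquad G(X)=\sum_{j=0}^r\frac{(-1)^{r-j}}{e-2j}\binom{X-1}j.$$

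Then $\mathcal N(s)=N$. By (5), $s$ is a zero of $L$, and (3) gives

$$L'(s)=[z^e]\,(1-z^2)^{s-1}\log\frac{1-z}{1+z}=-2(-1)^rG(s).$$

Lemma 1(a), applied to the middle shell, therefore says

$$\frac{\mathcal N(s)}{2sG(s)}\in\mathbb Z.\tag{10}$$

For $e=3$, this number is $2s^2/(3s-4)-1$. Hence $3s-4$ divides 32. Since $s>4$, we get $s=12$ and $n=23$.

It remains to exclude odd $e\ge5$.

### 5.1. A number with small denominator

Consider the rational function

$$W(X)=\frac{\mathcal N(X)}{2X\,G(X)\binom{X-1}R}.$$

For $1\le k\le R$, put $\pi_k=\prod_{i=0}^{k-1}(e-2i)$, and let $B_k(X)$ be the polynomial $\binom{X-1}R/(X-k)$. Then

$$\mathcal N(k)=2^{2k-1},\qquad G(k)=(-1)^{R-k}\frac{2^{k-1}(k-1)!}{\pi_k},\qquad B_k(k)=(-1)^{R-k}\frac{(k-1)!\,(R-k)!}{R!}.$$

The middle identity is the partial fraction expansion of $1/\pi_k$ as a function of $e$. It follows that $W$ has a simple pole at $k$, with residue

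$$w_k=\frac{E!}{2\,k!\,(k-1)!\,(E-2k)!}=k\binom E{2k}\binom{2k-1}k\in\mathbb Z.$$

**Lemma 4.** *The number*

$$Z=W(s)-\sum_{k=1}^R\frac{w_k}{s-k}$$

*satisfies $DZ\in\mathbb Z$.*

*Proof.* Fix a prime $p$; we show $v_p(Z)\ge-\ell$.

If $v_p(s-k)\le\ell$ for all $1\le k\le R$, this holds term by term, by (10) and (F1). This covers $p=2$, because $s-k\equiv E-k\pmod{2^e}$ and $1\le E-k\le e$.

Now let $p$ be odd, and suppose $b=v_p(s-k)>\ell$ for some $k$. For $k'\ne k$ we have $v_p(s-k')=v_p(k-k')\le\ell$. Write $\alpha\sim\beta$ if $\alpha/\beta$ lies in the multiplicative group $1+p^{b-\ell}\mathbb Z_p$. It suffices to prove

$$(s-k)W(s)=\frac{\mathcal N(s)}{2s\,G(s)B_k(s)}\sim w_k,\tag{11}$$

for then $W(s)-w_k/(s-k)$ has valuation at least $(b-\ell)-b=-\ell$.

For each integer $d$ with $1\le|d|\le e$, we have $d+(s-k)\sim d$. Hence $s\sim k$ and $B_k(s)\sim B_k(k)$. Since $\mathcal N(k)$ is a $p$-adic unit, (F2) gives $\mathcal N(s)\sim\mathcal N(k)$.

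It remains to prove $G(s)\sim G(k)$. For this we show that each of the numbers

$$T_j=\frac{\binom{s-1}j-\binom{k-1}j}{(e-2j)\,G(k)}\qquad(0\le j\le r)$$

has valuation at least $b-\ell$.

*Suppose $j<k$.* Then $\binom{s-1}j\sim\binom{k-1}j$. Moreover,

$$\frac{\binom{k-1}j}{(e-2j)G(k)}=\pm2^{1-k}\cdot\frac{\prod_{0\le i<j}(e-2i)}{j!}\cdot\frac{\prod_{j<i<k}(e-2i)}{(k-1-j)!}.$$

Both fractions on the right lie in $\mathbb Z_p$, since up to powers of 2 they are binomial coefficients with upper entry in $\mathbb Z_p$. So $v_p(T_j)\ge b-\ell$.

*Suppose $j\ge k$.* Then $\binom{k-1}j=0$ and $\binom{s-1}j\sim\pm(s-k)(k-1)!\,(j-k)!/j!$. Hence

$$v_p(T_j)=b+v_p\left(\frac{\prod_{i=0}^{k-1}(e-2i)}{(e-2j)\prod_{i=0}^{k-1}(j-i)}\right).$$

For each $c\ge1$, count the factors divisible by $p^c$. The counts for the two products of length $k$ differ by at most one. They are equal if $p^c\mid e-2j$, since then $e-2i\equiv2(j-i)\pmod{p^c}$.

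So each $c$ contributes at least $-1$ to the valuation. For $c>\ell$ the contribution is nonnegative, because every factor of the denominator lies in $[1,e]$. Again $v_p(T_j)\ge b-\ell$, and (11) follows. ∎

### 5.2. Making it small

The residues $w_k$ are exponentially large in $e$. We cancel their main contribution by multiplying by

$$A(X)=(E-2X)(E-2X-1)-X(X-1)=3X^2-(8r+5)X+E(E-1).$$

Put $u_k=k(k-1)w_k$ for $1\le k\le R$, and $u_{R+1}=0$. The formula for $w_k$ gives $A(k)w_k=u_{k+1}-u_k$, and $u_1=0$. Since $s-k$ divides $A(s)-A(k)$, summation by parts gives

$$A(s)\sum_{k=1}^R\frac{w_k}{s-k}\equiv\sum_{k=1}^R\frac{u_{k+1}-u_k}{s-k}=-V\pmod{\mathbb Z},$$

where

$$V=\sum_{k=2}^R\frac{u_k}{(s-k)(s-k+1)}>0.$$

Let $\kappa=4^r/\binom er$. By (F1), $\binom er$ divides $D$, so $D\kappa$ is an even integer. Define

$$\Xi=A(s)W(s)-\kappa\Big(3s-2-\frac{5r}2\Big)+V.$$

Since $A(s)Z\equiv A(s)W(s)+V\pmod{\mathbb Z}$, Lemma 4 gives

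$$D\,\Xi\in\mathbb Z.\tag{12}$$

We show that (12) is incompatible with Lemma 3.

### 5.3. The cases $e=5$ and $e=7$

For $e=5$ we have $D=60$, $\kappa=8/5$ and $(w_k)=(15,90,30)$. Substituting in the definition of $\Xi$ gives

$$D\,\Xi=\frac{552\,(s+506)}{15s^2-55s+46}.$$

By Lemma 3, $s>2^{10}$. So this number lies in $(0,1)$.

For $e=7$ we have $D=420$, $\kappa=64/35$ and $(w_k)=(28,420,840,140)$. This gives

$$D\,\Xi=\frac{192\,(161s^2+569040s-1048256)}{35s^3-245s^2+532s-352}.$$

By Lemma 3, either $s=2056$ or $s\ge4104$. In the first case the value is $355097640960/303150151680\in(1,2)$. In the second it is positive and less than $1700/s<1$.

In each case (12) fails.

### 5.4. The case $e\ge9$

Now $R\ge5$. From $s>2^{m(e)}$, together with (7) and (8), we get

$$s>10^4R,\qquad 3^e/s<0.11.\tag{13}$$

For $e\ge15$, the second inequality follows from $8(3/4)^{15}<0.11$.

**Lemma 5.** *We have $0<\Xi<R^3/(8s)$.*

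*Proof.* Put $y=1/X$. The identity

$$\binom{2X}e=\frac{2^e}{e!}\,X\prod_{j=1}^r(X-j)\big(X-j+\tfrac12\big)$$

gives $W(X)=\kappa\,y\,\omega(y)$, where $\omega=\phi\,\nu/\eta$ and

$$\phi=\frac1{1-Ry}\prod_{j=1}^r\frac{1-(j-\frac12)y}{1-jy},\qquad\nu=\sum_{j=0}^r\frac{\binom{2X}{e-2j}}{\binom{2X}e},\qquad\eta=\sum_{i=0}^r\frac{(-1)^i}{2i+1}\frac{\binom{X-1}{r-i}}{\binom{X-1}r}.$$

*Expansion at $y=0$.* Up to terms of order $y^3$,

$$\begin{aligned}
\log\phi&=\Big(\frac{3r}2+1\Big)y+\Big(\frac{3r^2}4+\frac{9r}8+\frac12\Big)y^2,\\
\log\nu&=\frac{r(2r+1)}2\,y^2,\\
-\log\eta&=\frac r3\,y+\Big(\frac{r^2}3-\frac{r(r-1)}5+\frac{r^2}{18}\Big)y^2.
\end{aligned}$$

Therefore

$$\omega(y)=1+\frac{11r+6}6\,y+\frac{1303r^2+1317r+360}{360}\,y^2+O(y^3).$$

Multiplying by $y^2A(1/y)=3-(8r+5)y+(4r^2+6r+2)y^2$ gives

$$y^2A(1/y)\,\omega(y)=3-\Big(2+\frac{5r}2\Big)y+\gamma y^2+O(y^3),\qquad\gamma=\frac{23\,r(r-1)}{120}.\tag{14}$$

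(The coefficient $\gamma$ vanishes in the Golay case $r=1$.)

*The remainder.* Let $y$ be complex with $|y|\le1/(4R)$, so that $|X|\ge4R$. We bound the three factors of $\omega$.

* We have $|\phi|\le\frac43\big(1+\frac1{6R}\big)^r<\frac43\cdot\frac65$.
* Consecutive terms of $\nu$ have ratio $k(k-1)/\big((2X-k+1)(2X-k+2)\big)$ with $k\le e$. This has modulus at most $1/9$, so $|\nu|\le9/8$.
* Consecutive binomial coefficients in $\eta$ have ratio $k/(X-k)$ with $k\le r$. This has modulus at most $1/3$, so $|\eta|\ge1-\frac13\sum_{i\ge1}3^{-i}=5/6$.

Also $|y^2A(1/y)|\le3+2+\frac14$. So the left side of (14) is holomorphic on this disc and has modulus less than 12. By Cauchy's estimate and (13), the remainder in (14) at $y=1/s$ has modulus at most

$$12\sum_{k\ge3}(4R/s)^k<800R^3/s^3.$$

It follows that

$$\Xi=\frac{\kappa(\gamma+\theta)}s+V,\qquad|\theta|<\frac{800R^3}s<0.08R^2.$$

For $R\ge5$ we have $\gamma\ge0.092R^2$, so $|\theta|<\gamma$. Hence

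$$0<\Xi<\frac{2\kappa\gamma}s+V.\tag{15}$$

*The first term in (15).* We have $\kappa\le\sqrt R$ by induction on $r$. Indeed, equality holds at $r=0$, and passing from $r$ to $r+1$ multiplies $\kappa$ by $\frac{2r+4}{2r+3}\le\sqrt{\frac{r+2}{r+1}}$. Also

$$r(r-1)<\big(R-\tfrac32\big)^2<0.234R^{5/2},$$

since $(R-\frac32)^2/R^{5/2}$ is largest at $R=15/2$. Thus $2\kappa\gamma<0.09R^3$.

*The second term in (15).* We have

$$\sum_{k=2}^Ru_k=\frac{E(E-1)(E-2)}2\sum_{k=2}^R\frac{(E-3)!}{(k-1)!\,(k-2)!\,(E-2k)!}.$$

The last sum is the coefficient of $z$, and also of $z^{-1}$, in $(z+1+z^{-1})^{E-3}$. It is therefore at most $3^{E-3}/2$. So $\sum u_k\le\frac29R^33^e$, and (13) gives

$$V\le\frac{2R^33^e}{9(s-R)^2}<\frac{R^33^e}{4s^2}<\frac{0.03R^3}s.$$

Substituting in (15) gives $\Xi<0.12R^3/s<R^3/(8s)$. ∎

By Lemmas 3 and 5,

$$0<D\,\Xi<\frac{DR^3}{2^{m(e)+3}}.$$

For $e\ge21$, (1) and (7) bound the right side by $R^3/2^{e/2}$. This is less than 1 at $e=21$, since $1331<2^{10.5}$, and it decreases as $e$ increases. The remaining cases are in the table.

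| $e$ | $D$ | $R^3$ | $m(e)\ge$ | $DR^3/2^{m(e)+3}<$ |
|---|---|---|---|---|
| 9 | 2520 | 125 | 19 | 0.08 |
| 11 | 27720 | 216 | 22 | 0.18 |
| 13 | 360360 | 343 | 24 | 0.93 |
| 15 | 360360 | 512 | 27 | 0.18 |
| 17 | 12252240 | 729 | 31 | 0.53 |
| 19 | 232792560 | 1000 | 35 | 0.85 |

Thus $0<D\,\Xi<1$ for every odd $e\ge9$, contradicting (12).

We have shown that $n>2e+1$ forces $(e,n)=(3,23)$. With the reduction and the examples in Section 1, this proves the Theorem. ∎
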